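# Simple Modules for the Infinite Weyl Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify all simple modules, weight or not, for the infinite Weyl algebra over any field of positive characteristic. In characteristic 0 we classify those of zero-dimensional support, a class larger than that of weight modules. Over an uncountable algebraically closed field of odd characteristic, the automorphism group is shown to be transitive on maximal left ideals. This fails in characteristic 2.

## 1 Introduction.

Let $\mathbb K$ be a field and $1\le n\le\infty$. The *Weyl algebra* $A_n$ is presented by generators $x_i,\partial_i$, indexed by the positive integers $i\le n$, and relations

$$[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{i,j}.\tag{1}$$

Put $t_i=\partial_ix_i$ and $D=\mathbb K[t_1,t_2,\dots]$. Let $\mathcal G$ be the group generated by the shifts $\sigma_i:t_j\mapsto t_j-\delta_{i,j}$. A *weight module* is a module $M$ that is the sum of its subspaces $M_{\mathfrak m}=\{v\mid \mathfrak mv=0\}$, $\mathfrak m\in\mathfrak{max}D$. The weights of a simple one lie in a single $\mathcal G$-orbit.

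Bekkert, Benkart and Futorny [BBF, Thm. 4.7] listed the simple weight modules on an orbit, assuming for $n=\infty$ that a degenerate orbit has a maximal break. In characteristic $p$ their parameters include maximal ideals of skew Laurent polynomial rings, possibly in infinitely many variables, which are not described further. Futorny, Grantcharov and Mazorchuk [FGM] removed the assumption on breaks over uncountable algebraically closed fields of characteristic 0. The wider class of *torsion* modules, in which each $t_i$ separately has an eigenvector, appears in [BBFK], but the classification there requires a common eigenvector. For finite $n$ in characteristic $p$, the algebra $A_n$ is Azumaya [R], so a simple module is determined by its central character. This fails for $A_\infty$, which has infinite tensor products of matrix algebras as quotients. Simple modules for such products have been studied in [BGMV], and their automorphisms in [Be].

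Here we extend the classification of [BBF] as follows.

- In characteristic $p$ we classify *all* simple $A_\infty$-modules over *any* field (Theorem 3.3), and also the simple weight modules on any prescribed orbit (Theorem 3.6). When the central character does not determine the module, the module is a twist of an explicit module $S(E)$ by two block automorphisms. The division algebra $E$ and the invertible matrices that define the twists are free parameters. We also give a complete isomorphism invariant.
- In characteristic 0 we obtain the same classification for simple modules of zero-dimensional support (Theorem 4.4). These include all simple weight modules and all simple torsion modules.
- Over perfect fields of odd characteristic we classify the simple modules with algebraic central character up to automorphisms of $A_\infty$ (Theorem 5.3). If $\mathbb K$ is moreover uncountable and algebraically closed, then *every simple module is a twist of the single weight module $\mathbb K[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots)$*.

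Section 2 is an algebraic counterpart of Powers' theorems on equivalence and homogeneity of pure states of UHF algebras [P]. The alternating arguments below follow the pattern used for $C^*$-algebras (see [KOS]), and the construction of $S(E)$ was suggested by the finitely correlated states of [FNW]. The algebraic setting brings in the invariant $E$, and the problem of lifting automorphisms from a quotient to $A_\infty$.

The paper is organized as follows. Section 2 treats towers of algebras. We apply the result in characteristic $p$ in Section 3 and in characteristic 0 in Section 4. Section 5 concerns automorphisms, and Section 6 contains examples. The last section determines the exact complexity of the isomorphism problem in characteristic $p$.

For an automorphism $\theta$, the twist $M^\theta$ is the space $M$ with $a$ acting as $\theta(a)$. We write $A_{r,s}$ and $A_{>r}$ for the subalgebras of $A_\infty$ generated by the $x_i,\partial_i$ with $r<i\le s$ and with $i>r$, respectively.

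## 2 Towers and their simple modules.

### 2.1. Towers

Let $L$ be a field. Unadorned tensor products in this section are over $L$. A *tower* is a family of algebras $R_{r,s}$, $0\le r\le s$, of one of two types.

- **Type I.** $R_{r,s}=C_{r+1}\otimes\dots\otimes C_s$, where the $C_i$ are finite-dimensional central simple $L$-algebras. We let $W_{r,s}$ be the simple $R_{r,s}$-module.
- **Type II.** $R_{r,s}=\operatorname{End}_L(W_{r,s})$, where $W_{r,s}=V_{r+1}\otimes\dots\otimes V_s$ and the $V_i$ are spaces of countably infinite dimension.

In both cases $R_{r,s}=\operatorname{End}_\Delta(W_{r,s})$ for a finite-dimensional division algebra $\Delta=\Delta_{r,s}$. Put $\ell_{r,s}=\dim_\Delta W_{r,s}$. Using the natural inclusions, set
$$R_s=R_{0,s},\qquad R=\bigcup_sR_s,\qquad R_{>r}=\bigcup_sR_{r,s}.$$
We also refer to $R$ as the tower.

In type II, *we consider only those $R$-modules which are direct sums of copies of $W_{0,s}$ over each $R_s$*. Thus $M=W_{0,s}\otimes M^{(s)}$, with $R_{>s}$ acting on the second factor. On a finite subset of $M$, each element of $R$ agrees with an element of $R_s\otimes R_{>s}$. Hence submodules and homomorphisms for $R$ correspond to those of the $R_{>s}$-modules $M^{(s)}$.

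In either type, a module is a direct sum of copies of $W_{r,s}$ over $R_{r,s}$. The components of a vector $v$ span a finite-dimensional $\Delta$-subspace $U_{r,s}(v)\subseteq W_{r,s}$, which has the same annihilator in $R_{r,s}$ as $v$.

Call $R$ *bounded* if $\ell=\sup_s\ell_{0,s}$ is finite. Then $R$ has type I and contains $M_\ell(L)$, whose centralizer in each large $R_s$ is a division algebra. So $R$ is simple Artinian and has exactly one simple module.

An unbounded tower has arbitrarily many orthogonal idempotents and is not Artinian. In type I, $R$ is a finitely generated $R_{>r}$-module, so $R_{>r}$ is not Artinian either. Therefore every unbounded tower satisfies

$$\sup_s\ell_{r,s}=\infty\quad\text{for all }r.\tag{2}$$

**Proposition 2.2.** *Let $M,M'$ be simple modules for a tower $R$, and let $J,J'$ be the annihilators of nonzero vectors $v\in M$, $v'\in M'$. Then $M\cong M'$ if and only if $J\cap R_{>r}=J'\cap R_{>r}$ for some $r$.*

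**Proof.** If $M=M'$, then $v'=av$ and $v=bv'$ with $a,b$ in some $R_r$. These elements commute with $R_{>r}$, which gives the equality.

Conversely, the equality yields $R_{>r}v\cong R_{>r}v'$. In type II these are nonzero sums of copies of the simple modules $M^{(r)}$ and $M'^{(r)}$. So $M^{(r)}\cong M'^{(r)}$, and $M\cong M'$.

In type I, $M$ is finitely generated over $R_{>r}$ and has a maximal $R_{>r}$-submodule $N$. Let $b_1,\dots,b_d$ be a basis of $R_r$. The kernel of $y\mapsto(b_jy+N)_j$ is a proper $R$-submodule, so $M$ embeds in $(M/N)^d$. Thus $M$ is semisimple of finite length over $R_{>r}$, and $\operatorname{Hom}_{R_{>r}}(M,M')\ne0$. This space is a module for the simple algebra $R_r\otimes R_r^{\rm op}$, hence a sum of copies of the bimodule $R_r$. It therefore contains a nonzero element commuting with $R_r$, which is an $R$-isomorphism. $\square$

**2.3.** Let $\mathfrak D(L)$ be the class of division $L$-algebras that are unions of increasing sequences of finite-dimensional subalgebras. Their centers may be larger than $L$.

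**Lemma 2.4.** *Let $M$ be a simple module for an unbounded tower, and let $E=\operatorname{End}_RM$.*

1. *$E\in\mathfrak D(L)$.*
2. *Over $R_s\otimes E$, the module $M$ is a direct sum of $\aleph_0$ copies of a simple module that depends only on $s$ and $E$.*
3. *If $g$ is an $R_r\otimes E$-automorphism of $M$ and $v\in M$, then $gv=uv$ for a unit $u$ of some $R_{r,s}$.*

**Proof.** (1) Fix $v\ne0$. Then $E$ is the union of the subalgebras $\{e\mid ev\in R_sv\}$. Each embeds in the finite-dimensional algebra $\operatorname{End}_{R_s}(R_sv)$.

(2) In type I the algebra $R_s\otimes E$ is simple Artinian. In type II, $M$ is a sum of copies of $W_{0,s}\otimes E$. The multiplicity is countable because $M=\bigcup_s R_sv$ has countable dimension. It is infinite because, by (2), $R_{>s}$ supplies arbitrarily many nonzero orthogonal idempotent endomorphisms.

(3) We first find $a\in R_{>r}$ with $av=gv$. In type II, $g=1\otimes g'$, and we apply the density theorem to $g'$ on $M^{(r)}$. In type I, use $R_r\otimes R_r^{\rm op}=\operatorname{End}_LR_r$ to choose $b_j,c_j\in R_r$ such that $y\mapsto\sum b_jyc_j$ projects $R_r$ onto $L1$. By density, some $a'\in R$ agrees with $g$ on all the $c_jv$. Then $a=\sum b_ja'c_j$ lies in $R_{>r}$, and $av=g\sum b_jc_jv=gv$.

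In the same way we find $b\in R_{>r}$ with $bgv=v$. Choose $s$ with $a,b\in R_{r,s}$. Since $ba$ is the identity on $U_{r,s}(v)$, the map $a$ is injective on this finite-dimensional subspace. So it agrees there with a $\Delta$-automorphism $u$ of $W_{r,s}$. $\square$

### 2.5. The modules $S(E)$

Let $R$ be unbounded and $E\in\mathfrak D(L)$. Write $E=\bigcup E_k$, where $L=E_0\subseteq E_1\subseteq\cdots$ are finite-dimensional. We construct integers $n_k$ and $R_{n_k}\otimes E_k$-modules $M_k$, each a finite sum of copies of $W_{0,n_k}$ over $R_{n_k}$. Start with $n_0=0$ and any nonzero finite-dimensional space $M_0$, for instance $L$.

Given $M_k$, choose an $L$-basis $f_1,\dots,f_d$ of $H_k=\operatorname{End}_{R_{n_k}\otimes E_k}M_k$. By (2) there is $n_{k+1}>n_k$ such that $W=W_{n_k,n_{k+1}}$ contains $\Delta$-independent vectors $w_1,\dots,w_d$. Put

$$M_{k+1}=(E_{k+1}\otimes_{E_k}M_k)\otimes W,\qquad \iota(y)=\sum_j(1\otimes f_jy)\otimes w_j.\tag{3}$$

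The map $\iota:M_k\to M_{k+1}$ is injective and $R_{n_k}\otimes E_k$-linear. Let $S(E)$ be the direct limit. Any fixed choice of the above data will serve.

**Proposition 2.6.** *The $R$-module $S(E)$ is simple, with endomorphism algebra $E$.*

**Proof.** Let $f\in H_k$ and write $f_jf=\sum_lc_{jl}f_l$. Some $a\in R_{n_k,n_{k+1}}$ satisfies $aw_l=\sum_jc_{jl}w_j$ for all $l$, and then $\iota(fy)=a\iota(y)$.

Moreover, $\operatorname{End}_{E_k}M_k=R_{n_k}\otimes H_k$. In type I this holds because a finite-dimensional central simple subalgebra is a tensor factor. In type II it holds because $M_k=W_{0,n_k}\otimes N$ with $\dim_LN<\infty$. Consequently, every $E_k$-endomorphism of $M_k$ is the restriction of an element of $R$. As $E_k$ is a division algebra, $S(E)$ is simple.

Let $\varphi$ be an $R$-endomorphism, and choose $v\neq0$ and $k$ with $v,\varphi v\in M_k$. If $\varphi v\notin E_kv$, some element of $R$ kills $v$ but not $\varphi v$, which is impossible. So $\varphi v=ev$ for some $e\in E$, and $\varphi=e$. $\square$

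**2.7.** Choose any integers $0=n_0<n_1<\cdots$ and any units $u_k\in R_{n_k,n_{k+1}}$. The formula
$$\theta(a)=(u_0\cdots u_k)\,a\,(u_0\cdots u_k)^{-1},\qquad a\in R_{n_{k+1}},$$
defines an automorphism of $R$, which we call a *block automorphism*. Its inverse is again one. It is inner on each $R_{n_k}$, so twisting by it preserves our class of modules in type II.

**Theorem 2.8.** *Let $R$ be an unbounded tower. Up to isomorphism, the simple $R$-modules are exactly the modules $S(E)^{\theta\eta}$, where $E\in\mathfrak D(L)$ and $\theta,\eta$ are block automorphisms.*

*More precisely, let $M$ be simple with $E=\operatorname{End}_RM$, and let $v\in M$ and $v'\in S(E)$ be nonzero. Then for some $\theta,\eta$ there is an isomorphism $M\to S(E)^{\theta\eta}$ taking $v$ to $v'$.*

**Proof.** The listed modules are simple by Proposition 2.6. For $y\in M$ and $y'\in S(E)$, write $y\sim_ry'$ if some $R_r\otimes E$-isomorphism $f:M\to S(E)$ takes $y$ to $y'$. Lemma 2.4(2) gives $v\sim_0v'$.

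Suppose $y\sim_ry'$ by means of $f$, and let $s>r$. By Lemma 2.4(2) there is an $R_s\otimes E$-isomorphism $h:M\to S(E)$. By Lemma 2.4(3), $h^{-1}fy=uy$ for a unit $u\in R_{>r}$. Thus $uy\sim_sy'$. By symmetry we may instead arrange $y\sim_suy'$.

Put $n_0=0$ and $n_1=1$, and apply this step on the two sides alternately, with $(r,s)=(n_k,n_{k+1})$. After finding the unit $u_k$, choose $n_{k+2}>n_{k+1}$ so that $u_k$ is a unit of $R_{n_k,n_{k+2}}$. We obtain
$$g_kv\sim_{n_{k+1}}g_k'v',$$
where $g_k$ and $g'_k$ are the products of the $u_j$, $j\le k$, with $j$ even and with $j$ odd, respectively.

The even units lie in disjoint blocks and define a block automorphism $\eta$. The odd units define another one, $\zeta$. For $a\in R$ and large $k$, we have $ag_kv=0$ if and only if $ag'_kv'=0$. That is, $\eta^{-1}(a)v=0$ if and only if $\zeta^{-1}(a)v'=0$. With $\theta=\zeta^{-1}$, the vectors $v\in M$ and $v'\in S(E)^{\theta\eta}$ therefore have the same annihilator. $\square$

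## 3 Simple modules in characteristic $p$.

**3.1.** Assume $\operatorname{char}\mathbb K=p>0$, and put $a_i=x_i^p$, $b_i=\partial_i^p$. The center of $A=A_n$ is $Z=\mathbb K[a_i,b_i]$, and $A$ is free over $Z$ on the monomials with exponents less than $p$. We have
$$a_ib_i=t_i(t_i+1)\cdots(t_i+p-1)=t_i^p-t_i.\tag{4}$$
For elements $\alpha,\beta$ of a field $L\supseteq\mathbb K$, the algebra
$$C(\alpha,\beta)=(L\otimes_{\mathbb K} A_1)/(x^p-\alpha,\ \partial^p-\beta)$$
is central simple of degree $p$ [R]. If $\alpha,\beta$ are $p$th powers, translating $x$ and $\partial$ identifies it with $C(0,0)=\operatorname{End}_L(L[x]/(x^p))$.

Let $n=\infty$ and $\mathfrak z\in\mathfrak{max}Z$, and let $\alpha_i,\beta_i$ be the images of $a_i,b_i$ in $Z/\mathfrak z$. Then
$$R(\mathfrak z):=A/\mathfrak zA=\bigotimes_iC(\alpha_i,\beta_i)$$
is a tower of type I over $Z/\mathfrak z$.

**Lemma 3.2.** *If a ring $B$ is integral over a central subring $Q$, then the annihilator in $Q$ of any simple $B$-module is a maximal ideal.*

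**Proof.** Let $v\ne0$, and suppose $z\in Q$ acts nontrivially. Then $v=azv$ for some $a\in B$. The finitely generated $Q$-module $N=Q[a]v$ satisfies $zN=N$. By Nakayama's lemma, some $1-zz'$ with $z'\in Q$ kills $v$, and hence kills the whole module. $\square$

**Theorem 3.3.** *Let $A=A_\infty$ over any field of characteristic $p>0$.*

(i) *Every simple $A$-module is a module for $R(\mathfrak z)$ for exactly one $\mathfrak z\in\mathfrak{max}Z$. If $R(\mathfrak z)$ is bounded, it has a unique simple module. Otherwise its simple modules are exactly the $S(E)^{\theta\eta}$, where $E\in\mathfrak D(Z/\mathfrak z)$ and $\theta,\eta$ are block automorphisms.*

(ii) *For maximal left ideals $J,J'$ of $A$, we have $A/J\cong A/J'$ if and only if $J\cap ZA_{>r}=J'\cap ZA_{>r}$ for some $r$.*

**Proof.** Part (i) follows from Lemma 3.2, (2.1) and Theorem 2.8. Either condition in (ii) implies $J\cap Z=J'\cap Z=:\mathfrak z$. Since $ZA_{>r}$ maps onto $R(\mathfrak z)_{>r}$, Proposition 2.2 applies. $\square$

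For $S(E)^{\theta\eta}$ and $v\in M_0$, each piece $\operatorname{Ann}(v)\cap R_{r,s}$ of the invariant is computed by finite linear algebra. It is the kernel of $a\mapsto\theta\eta(a)v$, which takes values in one of the finite-dimensional spaces (3).

### 3.4. Weight modules on a given orbit

Let $1\le n\le\infty$, let $\mathcal O$ be any orbit, and fix $\mathfrak m\in\mathcal O$. The stabilizer $\mathcal H\subseteq\mathcal G$ of $\mathfrak m$ is an $\mathbb F_p$-space acting on $F=D/\mathfrak m$. Bars will denote images in $F$.

Let $T$ be the $\mathbb F_p$-span of the $t_i$. The pairing $(h,s)\mapsto s-h(s)\in\mathbb F_p$ between $\mathcal H$ and $T/T^{\mathcal H}$ is nondegenerate. Nondegenerately paired spaces of at most countable dimension have dual bases [M]: one splits off dual pairs, starting alternately from a spanning sequence of either space. Choose such bases $h_j$ and $s_j+T^{\mathcal H}$. If $h_j=\prod\sigma_i^{c_{ij}}$ with $0\le c_{ij}<p$, put $X_j=\prod x_i^{c_{ij}}$. Define
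$$Q=F^{\mathcal H}[a_i,b_i]\big/\big(a_ib_i-\bar t_i^{\,p}+\bar t_i\big).$$

If $c_{ij}\ne0$, then $h_j$ moves $\bar t_i$. So $\bar t_i\notin\mathbb F_p$, and $a_i$ is a unit of $Q$. Thus $X_j^p=\prod a_i^{c_{ij}}$ is a unit of $Q$. For $\mathfrak q\in\mathfrak{max}Q$, form the following tensor product over $Q/\mathfrak q$:
$$B(\mathfrak q)=\bigotimes_jC\big(X_j^p,\ (\bar s_j^{\,p}-\bar s_j)X_j^{-p}\big).$$

The algebra $A$ is graded by finitely supported integer vectors, $A=\bigoplus_\gamma D\xi_\gamma$. Here $\xi_\gamma$ is the product of the $x_i^{\gamma_i}$ with $\gamma_i>0$ and the $\partial_i^{-\gamma_i}$ with $\gamma_i<0$. Let $\Lambda=\{\gamma\mid\sigma^\gamma\in\mathcal H\}$, where $\sigma^\gamma=\prod\sigma_i^{\gamma_i}$, and put
$$P=A/A\mathfrak m,\qquad B=(\operatorname{End}_AP)^{\rm op}=\bigoplus_{\gamma\in\Lambda}F\xi_\gamma .$$

**Lemma 3.5.** *The functor $P\otimes_B-$ is an equivalence from $B$-modules to weight modules with support in $\mathcal O$. The ring $B$ is integral over its central subring $Q$, and $B/\mathfrak qB\cong B(\mathfrak q)$.*

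**Proof.** Let $M$ be a weight module and $\mathfrak n\in\mathcal O$. If $t_i\notin\mathfrak n$, then $x_i:M_{\mathfrak n}\to M_{\sigma_i\mathfrak n}$ is bijective. If $t_i\in\mathfrak n$, then $t_i\notin\sigma_i^k\mathfrak n$ for $0<k<p$, so $x_i^{p-1}:M_{\sigma_i\mathfrak n}\to M_{\mathfrak n}$ is bijective. Since $\operatorname{Hom}_A(P,M)=M_{\mathfrak m}$, the module $P$ is a finitely generated projective generator of the category. This gives the equivalence.

The ring $Q$ maps onto the central subring $\bigoplus_\gamma F^{\mathcal H}\xi_{p\gamma}$ of $B$. The map is injective, because $Q$ is spanned by the corresponding monomials. Put $Y_j=\bar s_jX_j^{-1}\in B$. Since $X_l\bar s_jX_l^{-1}=\bar s_j-\delta_{j,l}$, the elements $X_j,Y_j$ satisfy (1). By (4), $Y_j^p=(\bar s_j^{\,p}-\bar s_j)X_j^{-p}\in Q$.

These elements generate $B$ over $Q$. Indeed, $F$ is generated over $F^{\mathcal H}$ by the $\bar s_j=Y_jX_j$, and $\Lambda$ is generated by the vectors $p\gamma$ and the degrees of the homogeneous units $X_j$. So $B$ is an increasing union of rings that contain $Q$ and are finitely generated $Q$-modules. It is therefore integral over $Q$, and $\mathfrak qB\ne B$. Finally, $B/\mathfrak qB$ is a nonzero quotient of the simple algebra $B(\mathfrak q)$. $\square$

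Lemmas 3.2 and 3.5, together with Section 2, give the following.

**Theorem 3.6.** *Let $\operatorname{char}\mathbb K=p$ and $1\le n\le\infty$, and let $\mathcal O$ be any orbit. The assignment $N\mapsto P\otimes_BN$ is a bijection from the isomorphism classes of simple $B(\mathfrak q)$-modules, $\mathfrak q\in\mathfrak{max}Q$, to those of simple weight modules with support in $\mathcal O$.*

(i) *If $\mathcal H$ is finite, or if the tower $B(\mathfrak q)$ is bounded, there is exactly one $N$ for $\mathfrak q$.*

(ii) *Otherwise the modules $N$ are the $S(E)^{\theta\eta}$, where $E\in\mathfrak D(Q/\mathfrak q)$ and $\theta,\eta$ are block automorphisms of $B(\mathfrak q)$. Proposition 2.2 determines which of them are isomorphic.*

## 4 Modules of zero-dimensional support in characteristic 0.

**4.1.** Let $\operatorname{char}\mathbb K=0$ and $A=A_\infty$. A simple module has *zero-dimensional support* if $D/\operatorname{Ann}_D(v)$ has Krull dimension 0 for some $v\ne0$. Simple weight modules have this property. So do simple torsion modules, since the eigenvectors of each $t_i$ span a submodule.

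The full product $\mathbb Z^{\mathbb N}$ acts on $D$ by shifts. Fix one ideal $\mathfrak m$ in each of its orbits on $\mathfrak{max}D$, and put $L=D/\mathfrak m$ and $\lambda_i=t_i+\mathfrak m$. A *local type* consists of such an $\mathfrak m$ and a choice, for each $i$, of
$$V_i=x^{\lambda_i}L[x^{\pm1}]\ \text{ if }\lambda_i\notin\mathbb Z,\qquad V_i=L[x]\ \text{ or }\ L[x^{\pm1}]/L[x]\ \text{ if }\lambda_i\in\mathbb Z.$$

These are simple $L\otimes_{\mathbb K}A_1$-modules with endomorphism ring $L$. An eigenvector of $t$ with eigenvalue in $\lambda_i+\mathbb Z$ generates a module of length at most 2, with composition factors among them (see [BBF, 5.1 and 7.13]). The $V_i$ define a tower $R$ of type II and a homomorphism $A\to R$. By the density theorem, $L\otimes_{\mathbb K}A_s$ is dense in $R_s$.

**Lemma 4.2.** *Restriction from $R$ to $A$ changes neither submodules nor homomorphisms. A simple $R$-module has zero-dimensional support, and its $A$-module structure determines the local type.*

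**Proof.** For $c\in\mathbb Z^{\mathbb N}$, let $\mathfrak m_c$ be the kernel of the surjection $D\to L$, $t_i\mapsto\lambda_i+c_i$. These ideals are distinct. Otherwise $L$ has a $\mathbb K$-automorphism $\varphi$ with $\varphi(\lambda_i)=\lambda_i+e_i$, where $e_i\in\mathbb Z$ and some $e_j\ne0$. For $y=\lambda_j/e_j$, all the $\lambda_i-e_iy$ are fixed by $\varphi$, so the field $L$ equals $L^\varphi[y]$. Then $y$ is algebraic over $L^\varphi$, although its orbit $y+\mathbb Z$ is infinite.

Let $v$ be a nonzero vector of an $R$-module. Each $t_i-\lambda_i$ is diagonalizable with integer eigenvalues. So $(L\otimes_{\mathbb K}D)/\operatorname{Ann}(v)$ is the algebra of locally constant $L$-valued functions on a compact set $\Sigma\subseteq\mathbb Z^{\mathbb N}$. Let $D'$ be the image of $D$ in this algebra. It separates points, and evaluation at any point maps it onto $L$.

For $f\in D'$, cover the compact set $\{f\ne0\}$ by finitely many open sets $\{fg_j=1\}$ with $g_j\in D'$. Then $\prod(1-fg_j)\in D'$ is the characteristic function of $\{f=0\}$. These sets separate points, so $D'$ contains the characteristic function of every clopen set. Any locally constant function agrees near each point with an element of $D'$, and hence belongs to $D'$.

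It follows that $Lv\subseteq Dv$ for all $v$, and density gives $Av=Rv$. So the submodules are the same over $A$ and over $R$. Taking graphs gives the same conclusion for homomorphisms.

The prime ideals containing $\operatorname{Ann}_D(v)$ are the maximal ideals $\mathfrak m_c$, $c\in\Sigma$, and they determine the representative $\mathfrak m$. When $\lambda_i\in\mathbb Z$, the two choices of $V_i$ are distinguished by whether the eigenvalues of $t_i$ are positive. $\square$

**Lemma 4.3.** *Every simple $A$-module $M$ of zero-dimensional support is the restriction of a module for the tower of some local type.*

**Proof.** Take $v$ as in (4.1) and fix $i$. In a ring of dimension 0, some power of $t_i$ is a multiple of the next power. So $t_i^k(1-t_if)v=0$ for some $k$ and some $f\in D_s=\mathbb K[t_1,\dots,t_s]$, $s\ge i$. Hence the $D_s$-module $M$ has an associated prime $\mathfrak p$ containing $t_i$ or $1-t_if$.

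For $c\in\mathbb Z^s$, let $M[c]$ be the subspace killed by $\sigma^c\mathfrak p$. The sum of these spaces is a nonzero submodule, so it is $M$. Every associated prime thus contains a translate of $\mathfrak p$. The same argument applies with any associated prime in place of $\mathfrak p$, so they all have the same height. In particular, none contains two distinct translates of $\mathfrak p$. Therefore the sum of the $M[c]$, taken over distinct translates, is direct.

If $\sigma^c\mathfrak p=\mathfrak p$ with $c\neq0$, the zero set of $\mathfrak p$ over $\overline{\mathbb K}$ contains a line parallel to $c$. On this line $t_i$ vanishes everywhere or nowhere, so $c_i=0$. We may therefore define an operator $\lambda_i$ on $M$ as $t_i-c_i$ on $M[c]$. It commutes with $A$ by (1), and with $\operatorname{End}_AM$ by construction. Thus $L=\mathbb K[\lambda_1,\lambda_2,\dots]$ is a commutative subring of the division ring $\operatorname{End}_AM$, and each $t_i-\lambda_i$ is diagonalizable with integer eigenvalues.

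We claim that $L$ is a field. Let $0\ne z\in L$, and write $v=azv$ with $a$ in some $A_r$. Then $N=LA_rv$ satisfies $zN=N$. It is the direct sum of the joint eigenspaces of the $t_i-\lambda_i$, $i\le r$. Each of these is finitely generated over $L$, because $v$ has finitely many components and $A_r=\bigoplus\xi_\gamma D_r$. By Nakayama's lemma some $1-zz'$ has nonzero kernel, so $zz'=1$.

After adding integers to the $\lambda_i$, we have $L=D/\mathfrak m$ for one of our representatives $\mathfrak m$. Over the $i$th copy of $L\otimes_{\mathbb K}A_1$, the module $M$ contains one of the modules $V_i$ of (4.1). The sum of all its copies is $A$-stable, hence equals $M$. By induction $M=W_{0,s}\otimes M^{(s)}$ for every $s$. Letting $R_s$ act on the first factor makes $M$ an $R$-module. $\square$

Combining these lemmas with Section 2, we obtain the classification.

**Theorem 4.4.** *Let $\mathbb K$ be any field of characteristic $0$. The simple $A_\infty$-modules of zero-dimensional support are exactly the modules $S(E)^{\theta\eta}$ for the towers of the local types, where $E\in\mathfrak D(D/\mathfrak m)$ and $\theta,\eta$ are block automorphisms. Two of them are isomorphic if and only if they have the same local type and satisfy the condition of Proposition 2.2.*

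**Remark 4.5.** For a weight vector, the set $\Sigma$ in Lemma 4.2 is a point. Since the joint eigenspaces in $W_{0,s}$ are lines, the simple weight modules are the limits of the $W_{0,s}$ along the maps $y\mapsto y\otimes w_{s+1}$, where $w_i\in V_i$ is an eigenvector of $t_i$. By Proposition 2.2, two of the same local type are isomorphic exactly when the eigenvalues agree for almost all $i$. This recovers [BBF, Thm. 4.7(i)] without any assumption on breaks, and the classification of [FGM] in countable rank.

## 5 Simple modules up to automorphism.

In this section $\mathbb K$ is perfect of odd characteristic $p$, and $A=A_\infty$. Homomorphisms are $\mathbb K$-linear. We write $Z_s$ and $Z_{>s}$ for the centers of $A_s$ and $A_{>s}$. Our aim is to lift the twists of Theorem 3.3 from $R(\mathfrak z)$ to $A$.

**Lemma 5.1.** *Let $L$ be a field of odd characteristic $p$, and let $O=L[x_1,\dots,x_n]/(x_i^p)$ with $2\le n<\infty$. The group $\Gamma$ generated by the multiplications by units of $O$ and the operators $g(\partial_1,\dots,\partial_n)$ with $g(0)\ne0$ contains $SL(O)$.*

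**Proof.** A nonzero vector either is a unit of $O$ or becomes one after applying a suitable $1+\partial^\gamma$. So $\Gamma$ is transitive on $O\setminus\{0\}$.

Let $\mathcal F$ be the space of linear forms $\varphi$ with $\varphi(1)=0$ for which all transvections $h\mapsto h+c\varphi(h)1$, $c\in L$, belong to $\Gamma$. Transvections generate $SL(O)$, so by transitivity it suffices to show that $\mathcal F$ contains every form vanishing at 1.

If $g\in\Gamma$ fixes 1, conjugation shows that $\mathcal F\circ g\subseteq\mathcal F$. Taking $g=1+\partial_i$ gives $\mathcal F\circ\partial_i\subseteq\mathcal F$. Let $\tau(h)$ be the coefficient of $\omega=(x_1\cdots x_n)^{p-1}$ in $h$. Then $\tau\in\mathcal F$, because $(\partial_1\cdots\partial_n)^{p-1}h=\pm\tau(h)$.

Suppose $f$ is a unit with $\tau(f)=0$ and $\tau(f^{-1})\ne0$. The conjugate transvection $g:h\mapsto h+\tau(fh)f^{-1}$ lies in $\Gamma$ and fixes 1. From
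$$\tau(gh)=\tau(h)+\tau(f^{-1})\,\tau(fh)$$
we see that the form $h\mapsto\tau(fh)$ belongs to $\mathcal F$.

This applies to $f_0=\prod(1-x_i)$, since $p>2$ and $\tau(f_0^{-1})=1$. It also applies to $f_i=f_0+\omega_i$, where $\omega_i$ is the monomial $\omega/x_i$. Indeed $\omega_i^2=0$, so
$$\tau(f_i^{-1})=\tau(f_0^{-1}-f_0^{-2}\omega_i)=1-2\neq0.$$
Subtracting, we find that $h\mapsto\tau(\omega_ih)=(\partial_ih)(0)$ lies in $\mathcal F$. Hence so do all the forms $h\mapsto(\partial^\gamma h)(0)$ with $\gamma\ne0$, and these span the forms vanishing at 1. $\square$

**Proposition 5.2.** *Let $L$ be algebraic over $\mathbb K$, and let $R=\bigotimes_{i\ge1}M_p(L)$. If $\pi,\pi':A\to R$ are surjective homomorphisms, then $\pi'=\pi\phi$ for some $\phi\in\operatorname{Aut}A$.*

**Proof.** By Lemma 3.2, $\pi$ identifies $R$ with some $R(\mathfrak z)$, so $\pi(Z)=L$. Call $\pi$ *ample* if $\pi(Z_{>r})=L$ for all $r$. Call an automorphism *finitary* if it fixes almost all generators. Composition with a finitary automorphism preserves ampleness.

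*Step 1. We may assume that $\pi$ and $\pi'$ are ample.*

Put $L_i=\pi(Z_i)$, $L_i'=\pi(Z_{i-1}[b_i])$ and $\alpha_i=\pi(a_i)$, so that $L_i=L_i'(\alpha_i)$. We claim that some $\alpha_i+\mu_i$ with $\mu_i\in L'_i$ generates $L_i$ over $\mathbb K$.

The finite separable extension $L_i/\mathbb K$ has finitely many maximal proper subextensions. Each meets $\alpha_i+L_i'$ in the empty set or in a coset of a proper subextension of $L_i'$. If $\mathbb K$ is infinite, these cosets cannot cover $\alpha_i+L_i'$. If $|\mathbb K|=q$ and $[L'_i:\mathbb K]=e$, they contain at most $\sum q^{e/l}<q^e$ elements, the sum being over the primes $l$ dividing $e$. This proves the claim.

As $L_i'$ is perfect, $\mu_i=\pi(z_i)^p$ for some $z_i\in Z_{i-1}[b_i]$. The endomorphism $\phi:x_i\mapsto x_i+z_i$, $\partial_i\mapsto\partial_i$ maps each $A_s$ onto itself, by induction on $s$. Since $A_s$ is Noetherian, $\phi$ is an automorphism. Now $\pi\phi(a_i)$ generates $L_i$, so $\pi\phi$ is ample. We treat $\pi'$ in the same way.

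*Step 2. If ample surjections $\pi,\pi'$ agree on $A_r$ and $s>r$, there is a finitary $\phi$ fixing $A_r$ pointwise such that $\pi\phi=\pi'$ on $A_s$.*

Choose $m>s$ with $\pi'(A_s)\subseteq\pi(A_m)$. The algebra $\pi'(A_{r,s})$ centralizes $\pi(A_r)$, so it lies in $C=L\pi(A_{r,m})$.

Adding elements of $Z_{>m}$ to the generators $y$ of $A_{r,m}$ defines a finitary automorphism, which we call a translation. By ampleness, translations add arbitrary scalars from $L$ to the $\pi(y)$. Since $L$ is perfect, we may thus assume $\pi(y)^p=0$ for these generators. Then
$$C=\operatorname{End}_L O,\qquad O=L[x_{r+1},\dots,x_m]/(x_i^p).$$

For the generators $y$ of $A_{r,s}$, write $\pi'(y)=\tilde y+\mu_y$ with $\mu_y\in L$ and $\tilde y^p=0$. By the Skolem–Noether theorem, there is $u\in GL(O)$ with $\tilde y=u^{-1}\pi(y)u$ for all these $y$. As $\dim O$ is a power of $p$ and $L$ is perfect, we can rescale $u$ to lie in $SL(O)$.

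Call $g\in GL(O)$ *liftable* if some automorphism $\phi_g$, fixing $A_r$ and $A_{>m}$ pointwise, satisfies $\pi\phi_g(a)=g^{-1}\pi(a)g$ for all $a$. The liftable elements form a group containing the scalars.

Let $f\in O$ have constant term 1, and lift it to $\tilde f\in Z_{>m}[x_{r+1},\dots,x_m]$. Define $\phi_f$ by
$$\partial_i\mapsto\partial_i+\tilde f^{\,p-1}[\partial_i,\tilde f]\qquad(r<i\le m),$$
with all other generators fixed. The relations (1) are preserved because the form $\tilde f^{\,p-1}d\tilde f$ is closed, and changing the sign gives the inverse. Since $f^p=1$, this automorphism lifts $f$. Interchanging the $x_i$ and $\partial_i$, with a change of sign, lifts the other generators in Lemma 5.1.

So $u$ is liftable, and $\pi\phi_u(y)=\tilde y$. A final translation completes Step 2.

*Step 3. Passage to the limit.*

We construct finitary $\Phi_k,\Psi_k$ and integers $0=r_0<r_1<\cdots$ with $\pi\Phi_k=\pi'\Psi_k$ on $A_{r_k}$, starting from $\Phi_0=\Psi_0=1$. For even $k$, put $\Phi_{k+1}=\Phi_k$ and choose $r_{k+1}$ with $A_k\subseteq\Phi_k(A_{r_{k+1}})$. Step 2 then supplies $\Psi_{k+1}$, equal to $\Psi_k$ on $A_{r_k}$. For odd $k$, exchange the two sides.

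The sequences stabilize on each $A_{r_k}$ from the $k$th term on. Their limits $\Phi,\Psi$ are injective, and they are surjective by the choice of the $r_k$. Finally, $\pi\Phi=\pi'\Psi$. $\square$

For a simple module $M$, let $L_M$ be the image of $Z$ in $\operatorname{End}_AM$. Call $M$ *algebraic* if the field $L_M$ is algebraic over $\mathbb K$. When $\mathbb K$ is uncountable this always holds, because $L_M$ has countable dimension.

**Theorem 5.3.** *Let $\mathbb K$ be perfect of odd characteristic. The assignment $M\mapsto(L_M\subseteq\operatorname{End}_AM)$ is a bijection from the $\operatorname{Aut}A_\infty$-orbits of isomorphism classes of algebraic simple modules to the $\mathbb K$-isomorphism classes of pairs $(L\subseteq E)$, where $E\in\mathfrak D(\mathbb K)$ and $L\supseteq\mathbb K$ is a central subfield of $E$.*

**Proof.** Twisting does not change the pair. If $L/\mathbb K$ is algebraic of at most countable dimension, a division $L$-algebra lies in $\mathfrak D(L)$ exactly when it lies in $\mathfrak D(\mathbb K)$. Every such $L$ is a quotient $Z/\mathfrak z$. Since $L$ is perfect, any such $\mathfrak z$ has $R(\mathfrak z)\cong R:=\bigotimes M_p(L)$, an unbounded tower. Lemma 2.4 and Proposition 2.6 show that the assignment is well defined and onto.

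By Theorem 2.8, two modules with the same pair are pullbacks of one $R$-module $S(E)$ along two surjections $A\to R$. By Proposition 5.2 they are twists of each other. $\square$

**Corollary 5.4.** *Let $\mathbb K$ be uncountable and algebraically closed of odd characteristic $p$. Every maximal left ideal of $A=A_\infty$ is the image of $J_0=\sum_i(A\partial_i+Ax_i^p)$ under an automorphism. In particular, every simple module is a twist of the weight module*
$$A/J_0=\mathbb K[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots).$$

**Proof.** The only pair is $(\mathbb K\subseteq\mathbb K)$. By the last assertion of Theorem 2.8, all maximal left ideals, including $J_0$, are preimages of one left ideal of $\bigotimes M_p(\mathbb K)$ under surjections from $A$. Apply Proposition 5.2. $\square$

## 6 Examples.

### 6.1. Two orbits

Let $\mathbb K=k(\nu_1,\nu_2,\dots)$ have characteristic $p$, and let $\mathfrak m=(t_i^p-t_i-\nu_i\mid i\ge1)$. Its orbit is $\{\mathfrak m\}$. Take $h_i=\sigma_i$, $s_i=t_i$ and $\mathfrak q=(a_i-1\mid i\ge1)$. Each factor $C(1,\nu_i)$ has prime degree and contains the nilpotent element $x-1$, so $B(\mathfrak q)\cong\bigotimes M_p(\mathbb K)$. Here $B(\mathfrak q)=R(\mathfrak z)$ for $\mathfrak z=(a_i-1,\,b_i-\nu_i)$. Thus all the modules $S(E)^{\theta\eta}$ for this tower are weight modules, with a single weight and the same central character.

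Over $\mathbb F_p$, the ideal $(t_1^p-t_1-1,\ t_2-t_1)$ has stabilizer $\langle\sigma_1\sigma_2\rangle$. So even for $A_2$ one must use the whole stabilizer, and not only the $\sigma_i$ that it contains as in [BBF, 2.5].

### 6.2. The Heisenberg algebra

A module of nonzero level for the complex Heisenberg algebra is, after rescaling, an $A_\infty$-module. In Theorem 4.4 we then have $L=E=\mathbb C$. Taking $M_0=\mathbb C$ and eigenvectors in (3) makes $S(\mathbb C)$ a weight module. So the simple torsion modules of nonzero level in the sense of [BBFK] are exactly the twists of simple weight modules by two block automorphisms.

### 6.3. An imperfect field

Let $\mathbb K$ be the separable closure of $\mathbb F_p(\nu_1,\nu_2,\dots)$, and put
$$\mathfrak z=(a_i^p-\nu_{2i-1},\ b_i^p-\nu_{2i}\mid i\ge1),\qquad \mathfrak z'=(a_1,\ b_1,\ a_{i+1}^p-\nu_{2i-1},\ b_{i+1}^p-\nu_{2i}\mid i\ge1).$$
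These ideals have the same separably closed residue field $L$, so both quotients of $A$ are isomorphic to $\bigotimes M_p(L)$. Only $\mathfrak z$ is stable under all $\mathbb K$-derivations of $Z$. The two modules $S(L)$ are therefore not twists of one another, and perfectness cannot be omitted from Theorem 5.3.

### 6.4. Characteristic 2

Theorem 3.3 holds for $p=2$, but Theorem 5.3 and Corollary 5.4 do not. We do not determine the orbits of $\operatorname{Aut}A_\infty$ in this case.

**Proposition 6.5.** *Over any field of characteristic $2$, there is a simple $A_\infty$-module with endomorphism ring $\mathbb K$, killed by all $a_i,b_i$, which is not a twist of $A/J_0$.*

**Proof.** Let $*$ be the antiautomorphism fixing all $x_i,\partial_i$. It fixes $Z$ pointwise. For $\phi\in\operatorname{Aut}A$, the automorphism $\psi=\phi^{-1}\circ*\circ\phi\circ*$ therefore satisfies $\psi(y)^2=y^2$ for each generator $y$. The associated graded ring for the filtration by total degree is a polynomial ring, in which squaring is injective. Hence $\psi(y)=y+c$ with $c\in\mathbb K$ and $c^2=0$. Thus every automorphism commutes with $*$.

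Consequently, twisting preserves the existence of a nonzero bilinear form with $\langle av,w\rangle=\langle v,a^*w\rangle$. The module $A/J_0$ has no such form. Any two of its vectors $v,w$ are killed by some $\partial_i$, and then $\langle v,w\rangle=\langle v,\partial_ix_iw\rangle=\langle\partial_iv,x_iw\rangle=0$.

Now carry out (2.5) for the tower $\bigotimes C(0,0)$, with $E=\mathbb K$, $n_k=3k$ and
$$M_k=\mathbb K[y,x_1,\dots,x_{3k}]/(y^2,x_i^2).$$
Take $f_1=y$, $f_2=d/dy$, $f_3=1$, $f_4=f_1f_2$, and
$$w_1=1,\qquad w_2=x_{3k+1}x_{3k+2}x_{3k+3},\qquad w_3=x_{3k+1},\qquad w_4=x_{3k+2}.$$
On $M_k$, let $\langle v,w\rangle$ be the top coefficient of $vw$. All the variables and partial derivatives are self-adjoint, and
$$\langle\iota v,\iota w\rangle=\langle f_1v,f_2w\rangle+\langle f_2v,f_1w\rangle=\langle v,(f_1f_2+f_2f_1)w\rangle=\langle v,w\rangle.$$
So the resulting simple module $S(\mathbb K)$ carries a nonzero invariant form. $\square$

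## 7 Complexity of the isomorphism problem.

Our lists contain repetitions, which Proposition 2.2 identifies. We now show that they cannot in general be removed by a Borel choice of representatives. Let $\mathbb E_0$ be the relation of eventual equality on $\{0,1\}^{\mathbb N}$.

**Proposition 7.1.** *Let $M$ be a simple module for an unbounded tower. There are block automorphisms $\theta_\varepsilon$, $\varepsilon\in\{0,1\}^{\mathbb N}$, such that $M^{\theta_\varepsilon}\cong M^{\theta_{\varepsilon'}}$ if and only if $\varepsilon\,\mathbb E_0\,\varepsilon'$.*

**Proof.** Fix $v\ne0$. For each $r$ there is $s>r$ with $U_{r,s}(v)\ne W_{r,s}$. This is clear in type II. In type I, the contrary would embed $R_{>r}$ in $M$. But $M$ has finite length over $R_{>r}$ by the proof of Proposition 2.2, whereas $R_{>r}$ is not Artinian.

We can therefore choose consecutive blocks for which $U_k=U_{n_k,n_{k+1}}(v)$ is proper, and units $u_k$ in these blocks with $u_kU_k\ne U_k$. Define $\theta_\varepsilon$ by the units $u_k^{\varepsilon_k}$. The annihilator of $v\in M^{\theta_\varepsilon}$ meets the $k$th block in the annihilator of $u_k^{-\varepsilon_k}U_k$.

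If $\varepsilon$ and $\varepsilon'$ differ infinitely often, the twists are nonisomorphic by Proposition 2.2. Otherwise the two automorphisms differ by an inner one. $\square$

For countable $\mathbb K$, the maximal left ideals of $A=A_\infty$ form a Borel subset of $\{0,1\}^A$. A Borel equivalence relation is *smooth* if it is Borel reducible to equality on $\mathbb R$. The relation $\mathbb E_0$ is not smooth. We use the following result [DJK, Thms. 5.1 and 7.1]: a nonsmooth Borel equivalence relation with countable classes, which is the union of an increasing sequence of smooth ones, is Borel bireducible with $\mathbb E_0$.

**Theorem 7.2.** *Let $\mathbb K$ be countable of characteristic $p>0$. The relation $A/J\cong A/J'$ on maximal left ideals of $A_\infty$ is Borel bireducible with $\mathbb E_0$. In particular, no Borel set of maximal left ideals represents each simple module exactly once.*

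**Proof.** The classes are countable because the simple modules are countable. By Theorem 3.3(ii), the relation is the increasing union of the smooth relations $J\cap ZA_{>r}=J'\cap ZA_{>r}$.

Apply Proposition 7.1 to $A/J_0$. The map sending $\varepsilon$ to the annihilator of $v$ in the twist by $\theta_\varepsilon$ is continuous, and it reduces $\mathbb E_0$ to our relation. So the relation is not smooth, and the quoted result applies. Finally, a Borel set of representatives would make a Borel relation with countable classes smooth. $\square$
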